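# Two embedded spheres of prescribed mean curvature in $S^3$: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazurowski and Zhou proved that an admissible function $h$ on the unit three-sphere with $|h|<h_0\approx0.547$ is the mean curvature of at least two embedded two-spheres. We give a short, self-contained proof that uses neither geometric measure theory nor the Smale conjecture. It works under a weaker pinching condition.

## 1. Introduction

Let $S^3\subset\mathbb R^4$ be the unit sphere and let $h\in C^\infty(S^3)$. An *$h$-sphere* is a smoothly embedded two-sphere $\Sigma$, together with a component $\Omega$ of its complement, such that $\operatorname{div}_\Sigma\nu=h$ on $\Sigma$. Here $\nu$ is the unit normal pointing out of $\Omega$. Its *action* is
$$\mathcal A^h(\Omega)=|\partial\Omega|-\int_\Omega h .$$

**Previous results.** Let $h_0\approx 0.547$ be the real root of $\pi t^3+2t^2+4\pi t-8$. Sarnataro and Stryker [SS] found one $h$-sphere for generic $h$ with $|h|<h_0$. Mazurowski and Zhou [MZ, Theorem 1.1] found two whenever $|h|<h_0$ and $h$ is admissible for the prescribed mean curvature min-max theory. As noted in [MZ, §2.4], the zero set of an admissible function contains no minimal surface.

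To my knowledge, theirs is the only previous proof of the two-sphere theorem. It rests on three deep results:

- the Simon–Smith min-max and regularity theory for $\mathcal A^h$ [SS, WZ];
- Hatcher's proof of the Smale conjecture [H];
- the filigree retraction of Ketover and Liokumovich [KL].

**Theorem.** *Let $h\in C^\infty(S^3)$ satisfy*
$$\Big(4\pi+\int_{S^3}|h|\Big)\Big(1+\tfrac14\max h^2\Big)<8\pi. \tag{1}$$
*Then either there are two $h$-spheres with different actions, or every point of $S^3$ lies on an $h$-sphere. In particular, there are at least two $h$-spheres.*

This contains [MZ, Theorem 1.1]. Indeed, the equation defining $h_0$ says that $(4\pi+2\pi^2h_0)(1+h_0^2/4)=8\pi$, so $|h|<h_0$ implies (1). If two different $h$-spheres have the same surface $\Sigma$, then $h=-h$ on $\Sigma$, so $\Sigma$ is minimal and lies in $\{h=0\}$. For admissible $h$, the two spheres are therefore distinct as subsets of $S^3$.

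**What is new.** The main contribution is the proof, which uses none of the three results above. It needs textbook analysis, Sard's theorem, and Hopf's classical theorem that *an immersed two-sphere of constant mean curvature in $S^3$ is round* (see [Che]). The statement is also stronger: admissibility is not assumed, and (1) allows $\max|h|$ to be close to $2$ when $\int|h|$ is small.

**The idea.** We use maps $u:S^2\to S^3$. Condition (1) lets us work below twice the least possible energy of a bubble, so solutions are embedded and at most one bubble can form. On the other hand, if we penalize $\int|du|^p$ with $p>2$, then at critical points the measure $|du|^p$ has barycenter zero. This rules out a single bubble.

It follows that a penalty which is switched on only when $\int|du|^p$ is large creates no new critical points. We can thus work with one functional, whose Palais–Smale sequences subconverge *uniformly* to exact solutions. Evaluation at a point of $S^2$ then does the job of the Smale conjecture.

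**Credit.** Comparing a one-parameter with a four-parameter family of round spheres is the strategy of [MZ]. The embeddedness threshold is that of Li and Yau [LY], and appears for this problem in [SS]. The mapping approach is due to Sacks and Uhlenbeck [SU], and was developed for spheres of prescribed mean curvature in [CZ, GZ1]. Möbius variations are used to control $\alpha$-harmonic spheres in [LMM, GZ2]. The smallness of $\mu R$ in Proposition 3 is an entropy condition as in [L]. Confining a min-max argument to a bounded set by an a priori estimate follows Schechter [S].

## 2. Maps and volumes

By (1), we can fix constants $a>\max|h|$ and $b>\int h^+$ such that, with $\kappa=1+a^2/4$,
$$K:=b+\max_B\mathcal A^h(B)\ \le\ b+4\pi+\int h^-\ <\ \frac{8\pi}{\kappa}. \tag{2}$$
The maximum is over geodesic balls with radius in $[0,\pi]$. Note that $a<2$. Let $\mathcal G$ be the convex hull of the three functions $h,a,-a$. It is compact in $C^\infty(S^3)$ and contains $0$.

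Fix $p\in(2,3)$ close to $2$, as in Lemma 1 below. Let $\mathcal M=W^{1,p}(S^2,S^3)$. This is a closed submanifold of $W^{1,p}(S^2,\mathbb R^4)$, which embeds compactly in $C^0$. Tangent vectors carry the $W^{1,p}$ norm. Put
$$E(u)=\frac12\int_{S^2}|du|^2,\qquad R(u)=\frac1p\int_{S^2}|du|^p .$$

For smooth $u$, choose a smooth extension $U:B^3\to S^3$ and put $V(u)=\int U^*\mathrm{vol}$. This is well defined in $\mathbb R/2\pi^2\mathbb Z$. If $u$ is uniformly close to a fixed smooth $u_0$, we can compute $V(u)-V(u_0)$ using the normalized linear homotopy from $u_0$ to $u$. The result is the integral of a quadratic polynomial in $du$, with coefficients smooth in $u$ and the base point. Hence $V$ extends to a $C^1$ map on $\mathcal M$, which is continuous for convergence in $C^0\cap W^{1,2}$.

We work on the covering space
$$X=\{(u,v)\in\mathcal M\times\mathbb R:\ v\equiv V(u)\bmod 2\pi^2\},$$
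with the tangent norms of $\mathcal M$. For $g\in\mathcal G$ with average $\bar g$, write $g\,\mathrm{vol}=\bar g\,\mathrm{vol}+d\omega$ and define
$$V_g(u,v)=\bar g\,v+\int_{S^2}u^*\omega .$$

In an oriented stereographic coordinate $z\in\mathbb C$, the metric of $S^2$ is $\lambda^2|dz|^2$ with $\lambda=2/(1+|z|^2)$. The symbols $\nabla$ and $\Delta$ denote Euclidean derivatives in $z$, and $D_r=\{|z|<r\}$. Define $N=N(u)$ by $\langle N,\xi\rangle=\det(u,\xi,\partial_1u,\partial_2u)$. Then $N$ is orthogonal to $u,\partial_1u,\partial_2u$, and $|N|\le\frac12|\nabla u|^2$. Stokes' theorem gives
$$dV_g(u)\phi=\int_{\mathbb C}g(u)\langle N,\phi\rangle .$$

If $u$ is a smooth embedding, let $\Omega$ be the side out of which $N$ points. By Stokes' theorem again, for every lift $(u,v)$ there is $k\in\mathbb Z$ with
$$v=|\Omega|+2\pi^2k,\qquad V_g(u,v)=\int_{S^3}g\,(1_\Omega+k). \tag{3}$$

For $\mu\ge0$ and $g\in\mathcal G$, consider the equation
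$$dE(u)+\mu\,dR(u)=dV_g(u). \tag{4}$$
Testing with the tangent vectors $\xi-\langle\xi,u\rangle u$ gives, in the weak sense,
$$-\operatorname{div}(\rho\nabla u)=\rho|\nabla u|^2u+g(u)N,\qquad \rho=1+m|\nabla u|^{p-2}, \tag{5}$$
where $m=\mu\lambda^{2-p}$. Note that $|\nabla m|\le m$. We will also use the elementary inequality
$$\big\langle|\xi|^{p-2}\xi-|\zeta|^{p-2}\zeta,\ \xi-\zeta\big\rangle\ge c_p\,(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\qquad c_p>0. \tag{6}$$

## 3. An a priori bound

The first lemma is standard elliptic regularity. For completeness it is proved in §6.

**Lemma 1.** *There are $p\in(2,3)$ and $C_0$ with the following property. Let $g\in\mathcal G$, let $m\ge0$ be smooth with $|\nabla m|\le m$, and let $u\in W^{1,p}(D_2,S^3)$ solve (5). Then $u\in W^{2,4}_{\rm loc}\subset C^{1,1/2}_{\rm loc}$, and $u$ is smooth if $m\equiv0$. If $|\nabla u|\le2$, then $\|u\|_{W^{2,4}(D_1)}\le C_0$.*

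The second is a form of the Li–Yau inequality.

**Lemma 2.** *Let $u:\mathbb C\to S^3$ be a smooth nonconstant solution of (5) with $m=0$, $g\in\mathcal G$ and finite energy. Then $E(u)\ge4\pi/\kappa$. If $u$ is a solution on all of $S^2$ and $E(u)<8\pi/\kappa$, then $u$ is a conformal embedding onto a $g$-sphere.*

*Proof.* Since $\Delta u$ is orthogonal to $\partial_1u$ and $\partial_2u$, the function $\partial_zu\cdot\partial_zu$ is holomorphic. It is integrable on $\mathbb C$, so it vanishes. Thus $u$ is weakly conformal. With $e=\frac12|\nabla u|^2$ we have $N=e\nu$, where $\nu$ is a unit normal, and
$$-\Delta u=e\,(2u+g\nu).$$
So the mean curvature is $g$ wherever $e\ne0$.

Fix $q$ in the image of $u$. Put $f=1-\langle u,q\rangle=\frac12|u-q|^2$ and $n=\langle\nu,q\rangle$. Then
$$\Delta f=e\,(2-2f+gn),\qquad |\nabla f|^2=e\,(2f-f^2-n^2).$$
Where $f>0$, it follows that
$$\Delta\log f=e\Big(-1+g\frac nf+\frac{n^2}{f^2}\Big)\ge-\kappa e .$$
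If $\psi$ is a local solution of $\Delta\psi=\kappa e$, then $\log f+\psi$ is subharmonic, because the sub-mean value inequality is trivial at zeros of $f$. Hence $\sigma=\Delta\log f+\kappa e$ is a nonnegative measure on $\mathbb C$.

Let $\ell(r)$ be the mean of $\log f$ on $\partial D_r$. For almost every $r$,
$$2\pi r\,\ell'(r)=\sigma(D_r)-\kappa\int_{D_r}e .$$
Since $\ell\le\log2$, letting $r\to\infty$ gives $\sigma(\mathbb C)\le\kappa E(u)$.

Near a point $z_0\in u^{-1}(q)$ we have $\log f\le2\log|z-z_0|+C$, so $\sigma(\{z_0\})\ge4\pi$. This proves the first claim. If also $du(z_0)=0$, then $\log f\le4\log|z-z_0|+C$, so $\sigma(\{z_0\})\ge8\pi$. Thus a double point or a zero of $du$ forces $\kappa E(u)\ge8\pi$. On $S^2$ we may choose the chart to contain the points in question, which proves the second claim. ∎

The next statement is the key step.

**Proposition 3.** *For all sufficiently large $\Lambda$, there is no solution $u\in\mathcal M$ of (4) with*
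$$g\in\mathcal G,\qquad E(u)\le K,\qquad R(u)\ge\Lambda,\qquad 0<\mu R(u)\le1/\Lambda .$$

*Proof.* Otherwise there are solutions $(u_j,\mu_j,g_j)$ with
$$\mu_j>0,\qquad g_j\to g,\qquad E(u_j)\le K,\qquad R(u_j)\to\infty,\qquad \mu_jR(u_j)\to0 .$$
By Lemma 1, $u_j\in W^{2,4}(S^2)$.

*There are two blow-up points.* Let $y_i$ be a coordinate function of $S^2\subset\mathbb R^3$. Its gradient $Y$ is a conformal vector field with divergence $-2y_i$. Test (4) with $\phi=du_j(Y)$, the variation obtained by composing $u_j$ with the flow of $Y$. We have $dE(u_j)\phi=0$ by conformal invariance, and $dV_{g_j}(u_j)\phi=0$ because $N\perp\phi$. Since $\mu_j>0$, a change of variables gives
$$0=dR(u_j)\phi=-\frac{p-2}{p}\int_{S^2}y_i\,|du_j|^p .$$

So the probability measures $|du_j|^p\,dA/(pR(u_j))$ have barycenter $0\in\mathbb R^3$. A subsequence converges weakly, and the support of the limit contains at least two points. Since $R(u_j)\to\infty$, we have $\sup|du_j|\to\infty$ on every neighborhood of either point. In one stereographic chart, choose disjoint closed discs $D,D'$ centered at these points.

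*Each disc contains a bubble.* Let $d(z)=\operatorname{dist}(z,\partial D)$. Let $z_j$ maximize $d\,|\nabla u_j|$ on $D$, and put $r_j=1/|\nabla u_j(z_j)|$. Then $d(z_j)/r_j\to\infty$ and $r_j\to0$. The maps $w_j(z)=u_j(z_j+r_jz)$ satisfy
$$|\nabla w_j(0)|=1,\qquad |\nabla w_j|\le2\quad\text{for }|z|\le d(z_j)/(2r_j).$$
They solve (5) with $m_j(z)=\mu_j\big(r_j\lambda(z_j+r_jz)\big)^{2-p}$, and $|\nabla m_j|\le m_j$ for large $j$. By Lemma 1, a subsequence converges in $C^1_{\rm loc}(\mathbb C)$ to a map $w$ with $|\nabla w(0)|=1$. Moreover,
$$\int_{D_1}m_j|\nabla w_j|^p\le p\,\mu_jR(u_j)\to0 .$$
Together with $|\nabla\log m_j|\le1$, this forces $m_j\to0$ locally uniformly.

So $w$ solves (5) with $m=0$, and Lemmas 1 and 2 give
$$\liminf\ \frac12\int_D|\nabla u_j|^2\ \ge\ E(w)\ \ge\ \frac{4\pi}\kappa .$$
The same holds for $D'$ along a further subsequence. Hence $K\ge8\pi/\kappa$, contradicting (2). ∎

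## 4. The functional

Fix $\Lambda$ as in Proposition 3, and larger than the value of $R$ on an isometric embedding of $S^2$ as an equator. Define $\chi\in C^1[0,\infty)$ by
$$\chi=0\ \text{ on }[0,\Lambda],\qquad \chi'(r)=\frac{r-\Lambda}{\Lambda r^2}\ \text{ for }r\ge\Lambda .$$
Then $\chi(r)\to\infty$ as $r\to\infty$, and $0<r\chi'(r)<1/\Lambda$ for $r>\Lambda$.

On $X$ define
$$P_0=0,\qquad P_1=b-V_h,\qquad P_2=b-av,\qquad P_3=b-\int_{S^3}h+a(v-2\pi^2).$$
Thus $dP_i=-dV_{g_i}$, where $(g_0,g_1,g_2,g_3)=(0,h,a,-a)$. Put $P=\max_iP_i$ and
$$J=E+\min\{E,P\}+\chi(R).$$
This is a truncation of the natural functional $E-V_h+b$. It satisfies $J\ge E+\chi(R)$ and vanishes exactly when $u$ is constant. We now show that the truncations create no critical points at the levels we need.

At each point, the continuous function $J$ equals one of the five $C^1$ functions
$$J_i=E+P_i+\chi(R)\quad(0\le i\le3),\qquad J_4=2E+\chi(R).$$
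Call $i$ *active* at $x$ if $J_i(x)=J(x)$. Let $s(x)$ be the least norm of a convex combination of the $dJ_i(x)$ with $i$ active.

**Proposition 4.** *Let $x_j=(u_j,v_j)\in X$ satisfy $J(x_j)\to c\in(0,K]$ and $s(x_j)\to0$. Then a subsequence of $u_j$ converges uniformly to a parametrization of an $h$-sphere of action $c-b$.*

*Proof.* We pass to subsequences freely.

*Step 1: convergence.* Since $\chi(R(u_j))$ is bounded, we may assume that $R(u_j)\to R_\infty<\infty$, and that $u_j\to u$ uniformly and weakly in $W^{1,p}$. We may also assume that the weights realizing $s(x_j)$ converge to $t_0,\dots,t_4$. Then
$$\|dE(u_j)+\mu\,dR(u_j)-dV_g(u_j)\|\to0,$$
where
$$\mu=\frac{\chi'(R_\infty)}{1+t_4},\qquad g=\frac{1}{1+t_4}\sum_{i=0}^3t_ig_i\in\mathcal G .$$

Test with the tangential part of $u_j-u$, which is bounded in $W^{1,p}$. The right side of (5), evaluated at $u_j$, is bounded in $L^1$, and $u_j-u\to0$ uniformly. Therefore
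$$\int_{S^2}\big(1+\mu|du_j|^{p-2}\big)\langle du_j,\,du_j-du\rangle\to0 .$$
By weak convergence and (6), $u_j\to u$ in $W^{1,2}$, and also in $W^{1,p}$ if $\mu>0$. Hence $u$ solves (4), and $E(u)\le c\le K$.

*Step 2: the penalty vanishes.* If $R_\infty>\Lambda$, then $\mu>0$. So $R(u)=R_\infty$ and $0<\mu R(u)<1/\Lambda$, contrary to Proposition 3. Hence $\mu=0$ and $\chi(R(u_j))\to0$.

*Step 3: $u$ is an embedding.* Since $0<c\le2E(u)$, the map $u$ is nonconstant. By Lemmas 1 and 2, it is a conformal embedding onto a $g$-sphere $(\Sigma,\Omega)$, and
$$2E(u)=2|\Sigma|\ge8\pi/\kappa>c .$$
So for large $j$ the index $4$ is inactive, and $P(x_j)\to c-|\Sigma|$. Since $P\ge\max\{P_2,P_3\}$, the $v_j$ are bounded. We may assume $v_j\to v$. Then $x=(u,v)\in X$, each $P_i(x_j)\to P_i(x)$, and
$$c=|\Sigma|+P(x).$$

*Step 4: $g=h$.* Let $k$ be as in (3). At $x$ we have
$$P_2-P_1=\int(h-a)(1_\Omega+k),\qquad P_3-P_1=\int(h+a)(1_\Omega+k-1).$$
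Since $|h|<a$ and $b>\int h^+$, exactly one of $P_0(x),\dots,P_3(x)$ is largest. Its index is the only active one at $x_j$ for large $j$, so it determines $g$:

| case | largest term | $g$ |
|---|---|---|
| $k=0$ | $P_1=b-\int_\Omega h>0$ | $h$ |
| $k<0$ | $P_2\ge b+a\lvert\Omega^c\rvert>0$ | $a$ |
| $k>0$ | $P_3\ge b-\int_{S^3}h+a\lvert\Omega\rvert>0$ | $-a$ |

If $k=0$, the proposition follows. To exclude the other cases, let
$$S=\max_{0\le r\le\pi}\big(|\partial B_r|+a|B_r|\big).$$
The derivative in $r$ is $|\partial B_r|(2\cot r+a)$, so the maximum is attained by balls whose boundary has mean curvature $-a$. If $k\neq0$, Hopf's theorem shows that $\Omega^c$ (for $k<0$) or $\Omega$ (for $k>0$) is such a ball. Thus
$$c\ge b+S\qquad\text{or}\qquad c\ge b+S-\int_{S^3}h .$$
But since $|h|<a$, every geodesic ball $B$ satisfies
$$\mathcal A^h(B)<S\qquad\text{and}\qquad \mathcal A^h(B)+\int_{S^3}h=|\partial B|+\int_{B^c}h<S .$$
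In either case $c>K$, a contradiction. ∎

## 5. Proof of the theorem

Fix $y_0\in S^2$ and define $\operatorname{ev}:X\to S^3$ by $\operatorname{ev}(u,v)=u(y_0)$. The next lemma is the usual pseudo-gradient deformation (compare [Cha]).

**Lemma 5.** *Let $c\in(0,K]$ and let $Q\subset S^3$ be closed and nonempty. Suppose that no $h$-sphere of action $c-b$ passes through a point of $Q$. Then there are $\delta>0$ and a continuous map $T:X\to X$, fixing $\{J=0\}$ pointwise, such that*
$$J(x)\le c+\delta\ \text{ and }\ \operatorname{dist}(\operatorname{ev}(Tx),Q)\le\delta\quad\Longrightarrow\quad J(Tx)\le c-\delta .$$

*Proof.* By Proposition 4, there is $\varepsilon\in(0,c)$ such that $s>\varepsilon$ on the closed set
$$Z=\{x:\ |J(x)-c|\le\varepsilon,\ \operatorname{dist}(\operatorname{ev}(x),Q)\le\varepsilon\}.$$
At each $x\in Z$, convex separation gives a tangent vector $\phi$ with $\|\phi\|<1$ and $dJ_i(x)\phi<-\varepsilon$ for all active $i$. Extend it to the vector field $\phi-\langle\phi,u\rangle u$. On a small neighborhood of $x$ in $\{J>0\}$, these strict inequalities persist and no new index becomes active.

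Patch these fields with the zero field on $X\setminus Z$, using a locally Lipschitz partition of unity. The resulting field has norm at most $1$ and vanishes on $\{J=0\}$. Its flow exists for all time, since $\mathcal M$ is complete and $X$ covers it. Along the flow, the upper right derivative of $J$ is at most $0$ everywhere and at most $-\varepsilon$ on $Z$. By the Sobolev embedding, $\operatorname{ev}$ moves with speed at most a constant $C$.

Choose $\tau\in(0,1)$ with $C\tau\le\varepsilon/2$. Let $T$ be the time-$\tau$ map and put $\delta=\varepsilon\tau/2$. If the implication failed at $x$, the whole trajectory from $x$ to $Tx$ would lie in $Z$. But then $J(Tx)\le c+\delta-\varepsilon\tau=c-\delta$, a contradiction. ∎

Identify $q\in S^3$ with the corresponding constant map. Put $X_0=S^3\times\{0\}$ and $X_1=S^3\times\{2\pi^2\}$, both subsets of $X$. A *sweepout* is a continuous map $\Psi:S^3\times[0,\pi]\to X$ with $\Psi(q,0)=(q,0)$ and $\Psi(q,\pi)\in X_1$ for all $q$. Define
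$$c_1=\inf_{\gamma}\max J\circ\gamma,\qquad c_2=\inf_\Psi\max J\circ\Psi,$$
where $\gamma$ runs over paths from $X_0$ to $X_1$ and $\Psi$ over sweepouts. The maps $T$ of Lemma 5 preserve both classes.

**We have $0<c_1\le c_2\le K$.** The middle inequality is clear.

For the last one, view $S^3$ as the unit quaternions and $S^2$ as the imaginary unit quaternions. For $0<r<\pi$, the map
$$u_{q,r}(y)=q(\cos r+y\sin r)$$
conformally parametrizes $\partial B_r(q)$, with $\Omega=B_r(q)$ and $R(u_{q,r})\le\Lambda$. So $\Psi(q,r)=(u_{q,r},|B_r|)$ is a sweepout. Along it, $J\le E+P_1=b+\mathcal A^h(B_r(q))\le K$.

For the first inequality, note that every path from $X_0$ to $X_1$ crosses $\{v=\pi^2\}$. If $c_1=0$, there are $(u_j,\pi^2)\in X$ with $J(u_j,\pi^2)\to0$. Then $R(u_j)$ is bounded and $E(u_j)\to0$, so a subsequence converges to a constant in $C^0\cap W^{1,2}$. This gives $V(u_j)\to0$ in $\mathbb R/2\pi^2\mathbb Z$, whereas $V(u_j)\equiv\pi^2$.

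**Both levels are attained.** Suppose that no $h$-sphere has action $c_i-b$. Apply Lemma 5 with $c=c_i$ and $Q=S^3$. Then $T$ takes a competitor with $\max J\le c_i+\delta$ to one with $\max J\le c_i-\delta$, which is impossible. So if $c_1<c_2$, there are two $h$-spheres with different actions.

**If $c_1=c_2=c$, every point lies on an $h$-sphere.** Suppose that $q_0$ does not. Apply Lemma 5 with $Q=\{q_0\}$, and take a sweepout $\Psi$ with $\max J\circ\Psi\le c+\delta$. The map
$$F=\operatorname{ev}\circ\,T\circ\Psi:\ S^3\times[0,\pi]\to S^3$$
satisfies $F(q,0)=q$. Choose a smooth map $\tilde F$ within $\delta/2$ of $F$ with $\tilde F(q,0)=q$. By Sard's theorem, there is a point $q_1$ within $\delta/2$ of $q_0$ which is a regular value of $\tilde F$ and of its restriction to the boundary.

The set $\tilde F^{-1}(q_1)$ is a compact one-manifold with boundary in $S^3\times\{0,\pi\}$. Exactly one of its boundary points lies in $S^3\times\{0\}$, so the arc starting there ends in $S^3\times\{\pi\}$. Along this arc $F$ stays within $\delta$ of $q_0$. Hence $T\circ\Psi$ maps the arc to a path from $X_0$ to $X_1$ on which $J\le c-\delta$. This contradicts $c=c_1$ and proves the theorem. ∎

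## 6. Appendix: proof of Lemma 1

This is the classical argument of Morrey [M, §1.11] and Sacks–Uhlenbeck [SU, §§2–3]. Since $|\nabla m|\le m$, either $m\equiv0$ or $m>0$ everywhere.

Suppose $m\equiv0$. Then $|\Delta u|\le2|\nabla u|^2$. If $\nabla u\in L^r_{\rm loc}$ with $2<r<4$, then $u\in W^{2,r/2}_{\rm loc}$, so $\nabla u\in L^{r'}_{\rm loc}$ with $\frac12-\frac1{r'}=2\big(\frac12-\frac1r\big)$. Starting from $r=p$, finitely many steps give $u\in W^{2,2}_{\rm loc}$.

Suppose $m>0$. We again show that $u\in W^{2,2}_{\rm loc}$, allowing constants to depend on $m$ and $g$. Let $u^t$ be the translate of $u$ by a small $t$ in a coordinate direction. Put
$$w=(u^t-u)/t,\qquad W=1+|\nabla u|+|\nabla u^t| .$$
Given $z_0$ and $\varepsilon>0$, choose a cutoff $\eta$, equal to $1$ near $z_0$, on whose support $u$ and $u^t$ are within $\varepsilon$ of $u(z_0)$ for all small $t$. Consider the finite integrals
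$$I=\int\eta^2W^{p-2}|\nabla w|^2,\qquad I'=\int\eta^2W^p|w|^2 .$$
By Hölder's inequality, $W^p$ and $W^{p-2}|w|^2$ are bounded in $L^1(\operatorname{supp}\eta)$ uniformly in $t$. Below, $C$ is independent of $t,\eta,\varepsilon$, and $C_\eta$ is independent of $t$.

Write (5) as $-\operatorname{div}A=B$, and let $A',B'$ be the difference quotients of $A,B$. By (6) and the mean value theorem,
$$\begin{aligned}
\langle A',\nabla w\rangle&\ge C^{-1}W^{p-2}|\nabla w|^2-CW^{p-1}|\nabla w|,\\
|A'|&\le C\big(W^{p-2}|\nabla w|+W^{p-1}\big),\\
|B'|&\le C\big(W^{p-1}|\nabla w|+W^p(1+|w|)\big).
\end{aligned}$$
Testing $-\operatorname{div}A'=B'$ with $\eta^2w$ and using Young's inequality gives
$$I\le CI'+C_\eta .$$
Next test the equation for $u$ with $\eta^2|w|^2(u-u(z_0))$, and the equation for $u^t$ with $\eta^2|w|^2(u^t-u(z_0))$. Adding the results and using Young's inequality gives
$$I'\le C\varepsilon(I+I')+C_\eta .$$
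For small $\varepsilon$, these two inequalities bound $I$ uniformly in $t$. Hence $u\in W^{2,2}_{\rm loc}$.

In both cases, $\nabla u\in L^r_{\rm loc}$ for every finite $r$. Expanding (5) and dividing by $\rho$, we obtain
$$|Lu|\le|\nabla u|+2|\nabla u|^2,\qquad L=\Delta+\beta(z)\nabla^2,$$
where $\beta(z)$ is a linear map, measurable in $z$, of norm at most $p-2$. Here we used $|\nabla m|\le m$ and $|g|\le2$.

By the Calderón–Zygmund estimates, $\Delta:(W^{2,r}\cap W^{1,r}_0)(D_2)\to L^r(D_2)$ is an isomorphism. Fix $p$ so close to $2$ that, by a Neumann series, every such $L$ is an isomorphism for both $r=2$ and $r=4$, with uniformly bounded inverse.

For any cutoff $\eta$ we have $|L(\eta u)|\le C(1+|\nabla u|^2)$, with $C$ now depending only on $\eta$. Solvability for $r=4$ and uniqueness for $r=2$ give $\eta u\in W^{2,4}$, with a uniform bound when $|\nabla u|\le2$. Finally, if $m\equiv0$, the Schauder estimates show that $u$ is smooth. ∎
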